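\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calK}{\mathcal K}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Integral equivariant $K$-theory of based loop groups]
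{The integral equivariant $K$-theory of the based loop group of a compact
semisimple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact simply connected Lie group, acting by conjugation on its
based loop group $\Omega G$. We compute $K_G^*(\Omega G)$ as a module, as a ring
and as a Hopf algebra, in every Dynkin type and with no prime inverted. It is
the $R(G)$-linear dual of the coordinate ring of an explicit smooth group
scheme, the centralizer of a twisted Steinberg section in a simply laced
Chevalley group. Central quotients of $G$ are treated as well. For simple $G$ we
deduce that the mod $p$ $K$-homology ring of $\Omega G$ is a finite product of
polynomial rings, the number of factors being the $p$-part of the Dynkin index
of $G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact connected Lie group $G$ acts by conjugation on its group $\Omega G$ of
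continuous based loops. For $G=SU(2)$, Harada, Jeffrey and Selick \cite{HJS1}
proved that $K_G^*(\Omega G)$ vanishes in odd degree and is a countable product
of copies of $R(G)$ in even degree. They found its multiplication in
\cite{HJS2}. The purpose of this paper is to determine the module structure, the
product and the coproduct for every simply connected $G$, with integer
coefficients.

The answer involves a second group. Let $H$ be the simply connected Chevalley
group scheme over $\Z$, and $\sigma$ its pinned automorphism, given for each
simple factor of $G$ by the following table.
\[
\begin{array}{c|ccccc}
G& A_n,\ D_n,\ E_n& B_n& C_n& F_4& G_2\\ \hline
H& \text{same type}& A_{2n-1}& D_{n+1}& E_6& D_4\\
\text{order of }\sigma&1&2&2&2&3
\end{array}
\]
The simple roots of $H$ fall into $r=\operatorname{rank}G$ orbits under
$\sigma$. Choose representatives $\beta_1,\dots,\beta_r$, with root
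homomorphisms $\phi_i:SL_2\to H$. For $c=(c_1,\dots,c_r)$ in
$\Sigma:=\mathbb A^r_\Z$ put
\[
s(c)=\phi_1\begin{pmatrix}c_1&1\\-1&0\end{pmatrix}\cdots
\phi_r\begin{pmatrix}c_r&1\\-1&0\end{pmatrix}\sigma
\ \in\ H\sigma\subset H\rtimes\langle\sigma\rangle .
\]
Let $H'$ be the quotient of $H$ by the $\sigma$-fixed subgroup scheme of its
centre. It acts on $H\sigma$ by conjugation, and we define a group scheme over
$\Sigma$ by
\begin{equation}\label{eq:J}
J=\{(g,c)\in H'\times\Sigma\mid g\,s(c)\,g^{-1}=s(c)\}.
\end{equation}
Lemma~\ref{lem:base} identifies $\Sigma$ with $\Spec R(G)$. We write
$K_0^G(\Omega G)$ for equivariant $K$-homology, by which we mean the continuous
$R(G)$-dual of $K_G^0(\Omega G)$; see \eqref{eq:A}.

\begin{theorem}\label{thm:main}
Let $G\ne1$ be a compact, connected, simply connected Lie group of rank $r$.
\begin{enumerate}
\item The group scheme $J$ is commutative and smooth of relative dimension $r$
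over $\Spec R(G)$, and there is an isomorphism of Hopf algebras over $R(G)$
\[
K_0^G(\Omega G)\cong\calO(J).
\]
\item For every closed subgroup $\Gamma\subset G$ we have
$K^1_\Gamma(\Omega G)=0$ and
\[
K_\Gamma^0(\Omega G)\cong\Hom_{R(G)}\bigl(\calO(J),R(\Gamma)\bigr)
\cong\prod_{n=0}^\infty R(\Gamma).
\]
The first isomorphism is one of $R(\Gamma)$-algebras, where functionals are
multiplied by convolution on $J$. The second is one of $R(\Gamma)$-modules.
\end{enumerate}
\end{theorem}

The main theorem of \cite{HJS1} is the module statement in (2) for $G=SU(2)$,
with $\Gamma$ equal to $G$ or to a maximal torus. Theorem~\ref{thm:general}
extends Theorem~\ref{thm:main} to loops in any compact connected semisimple
group.

Some of this will be familiar. The module statement follows from standard tools,
as Section~\ref{sec:top} shows. With complex coefficients, Bezrukavnikov,
Finkelberg and Mirkovi\'c \cite{BFM} described the spectrum of the $K$-homology
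ring by an affine blow-up, and identified it with a centralizer when $G$ is
simply laced. What is new here, to our knowledge, is the description by a
centralizer over $\Z$ and in all types, and with it the smoothness of
$K_0^G(\Omega G)$ at every prime.

This gives information at the torsion primes of $G$, which complex coefficients
cannot detect. Suppose that $G$ is simple, with highest root $\alpha_0$. The
Dynkin index of a representation with character $\sum m_\mu e^\mu$ is
$\frac12\sum m_\mu\langle\mu,\alpha_0^\vee\rangle^2$. Let $d_G$ be the greatest
common divisor of the indices of all representations. It equals $1$ for $SU(n)$
and $Sp(n)$, $2$ for $G_2$ and for $Spin(n)$ with $n\ge7$, $6$ for $F_4$ and
$E_6$, $12$ for $E_7$, and $60$ for $E_8$ (see \cite{LS}).

\begin{theorem}\label{thm:modp}
Let $G$ be compact, simple and simply connected of rank $r$. Let $p$ be a prime
and let $p^v$ be the largest power of $p$ dividing $d_G$. Then there is a ring
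isomorphism
\[
K_0(\Omega G)\otimes\FF_p\cong\prod_{i=1}^{p^v}\FF_p[x_1,\dots,x_r].
\]
The spectrum of this Hopf algebra has component group $\Z/p^v$.
\end{theorem}

The plan of the proof is as follows. We extend scalars from $R(G)$ to the
representation ring $R(T)$ of a maximal torus. Both sides of
Theorem~\ref{thm:main}(1) then become subrings of one group algebra over the
fraction field of $R(T)$. Both are flat over $R(T)$, so it suffices to compare
them at primes of height one, where at most one root plays a role.
Section~\ref{sec:top} carries this out for $\Omega G$. Section~\ref{sec:J}
proves that $J$ is smooth, which supplies the flatness on the other side, and
Section~\ref{sec:local} computes $J$ at the primes of height one. The two
theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:modp}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $G\neq 1$ is compact, connected and simply connected, with maximal torus
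$T$, Weyl group $W$, weight lattice $P$, fundamental weights $\varpi_i$, coroot
lattice $Q^\vee$ and coweight lattice $P^\vee$.
\item $C\subset G$ is a central subgroup, $\bar G=G/C$, and
$\Lambda=\Hom(S^1,T/C)$, so that $Q^\vee\subset\Lambda\subset P^\vee$. In the two
theorems above $C=1$ and $\Lambda=Q^\vee$.
\item $R(T)=\Z[P]$ has basis $e^\mu$ and fraction field $F$, and $R(G)=R(T)^W$.
\item $F[\Lambda]$ is the group algebra, with basis $t^\lambda$ and with
$W$-action $w(at^\lambda)=w(a)t^{w\lambda}$. For a root $\alpha$ we put
\[
y_\alpha=\frac{t^{\alpha^\vee}-1}{1-e^\alpha}\in F[\Lambda].
\]
\item On non-compact spaces $K_\Gamma^*$ is the representable theory. It takes
weak $\Gamma$-equivalences to isomorphisms.
\end{itemize}

\section{Earlier results}

Bott \cite{Bott} studied the Hopf algebra $H_*(\Omega G;\Z)$, and Clarke
\cite{Cla} studied its analogue in $K$-theory. Yun and Zhu \cite{YZ} identified
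$H_*(\Omega G;\Z)$, after inverting $2$ or $3$ for some $G$, with the functions
on the centralizer of a regular nilpotent element for the Langlands dual group.
This refines work of Ginzburg and Peterson.

The torus-equivariant $K$-theory of $\Omega G$ has integral descriptions by
Schubert bases and by restriction to fixed points. These are due to Kostant and
Kumar \cite{KK}, Harada, Henriques and Holm \cite{HHH}, and Lam, Schilling and
Shimozono \cite{LSS}. In the classical types there are also models by symmetric
functions, recently completed by Brahma, Ikeda and Shimozono \cite{BIS}.
L\"owit \cite{Low} describes the complexified $K$-theory ring, including the
action of loop rotation, which we do not consider. He announces an integral
description in forthcoming work.

The closest predecessor of Theorem~\ref{thm:main} is \cite{BFM}. Devalapurkar
\cite{Dev} obtains related results for $K$-theory and elliptic cohomology, for
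simply laced groups and after extending scalars to an algebraically closed
field. Webster \cite{Web} discusses how the $K$-homology ring differs from the
ordinary universal centralizer when the group is not simply laced.

Several ideas below are borrowed. Comparison in codimension one is the method of
\cite{BFM}. That the dual of a non-simply-laced group should here be a simply
laced group with a diagram automorphism is suggested by the duality of affine
Dynkin diagrams, and the idea is current in gauge theory (see for example
\cite{EP}). The section $s$ is Steinberg's \cite{St65} when $\sigma=1$. Twisted
characters, sections and conjugacy classes are studied in \cite{Jan,Moh,XZ}. For
smoothness of untwisted regular centralizers see \cite{BR,Cot}. Our proof of
smoothness rests on a theorem of He and Lusztig \cite{HL}.

\section{The polynomial loops and their filtration quotients}\label{sec:top}

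Let $X=\Omega_\poly\bar G$ be the group of based loops whose matrix coefficients
are Laurent polynomials, with the direct limit topology. We regard $\Lambda$ as a
subgroup of $X$. In this section we find the module structure of $K_G^*(X)$, and
then describe its $K$-homology at the primes of height one.

\begin{lemma}\label{lem:poly}
The inclusion $X\to\Omega\bar G$ is a weak $G$-equivalence.
\end{lemma}

\begin{proof}
On the fixed points of a closed subgroup of $G$ the inclusion is
$\Omega_\poly M\to\Omega M$, where $M$ is the identity component of the
centralizer of that subgroup in $\bar G$. For simply connected $M$ this map is a
weak equivalence, by the theorem of Quillen and Garland--Raghunathan
(\cite[\S8.6]{PS}, \cite{Mit}). The general case reduces to that one. Every
component of $\Omega M$ contains a homomorphism, so it is enough to consider
null-homotopic loops. Polynomial loops in a torus are homomorphisms. Hence a
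null-homotopic polynomial loop lies in $[M,M]$, and it lifts to a polynomial
loop in the universal cover of $[M,M]$.
\end{proof}

The space $X$ is the affine Grassmannian of the complexification of $\bar G$. We
use its two standard decompositions (\cite[Chapter 8]{PS}, \cite{Mit}). In each,
there are finitely many pieces of a given dimension, and the closure of a piece
is a projective variety obtained by adding pieces of smaller dimension.
\begin{enumerate}
\item[(a)] There is a stratum for each dominant $\lambda\in\Lambda$. It is the
total space of a complex $G$-vector bundle over $G/G_\lambda$, where the
centralizer $G_\lambda$ of $\lambda$ is connected and contains $T$.
\item[(b)] The strata are unions of Bruhat cells $\calC_\lambda$, for
$\lambda\in\Lambda$. For a positive root $\alpha$, put
$n=\langle\alpha,\lambda\rangle$ and
\[
(m_\alpha(\lambda),\epsilon_\alpha(\lambda))=
\begin{cases}(n,\,-1)&\text{if }n\ge0,\\(-n-1,\,1)&\text{if }n<0.\end{cases}
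\]
Then $\calC_\lambda$ is a complex representation of $T$ with origin $\lambda$.
Its weights are roots, and $\pm\alpha$ occurs $m_\alpha(\lambda)$ times. The
closures of the corresponding affine root lines join $\lambda$ to the points
$\lambda+j\epsilon_\alpha(\lambda)\alpha^\vee$, for $1\le j\le m_\alpha(\lambda)$.
\end{enumerate}
We also use two theorems which require $G$ to be simply connected.
\begin{enumerate}
\item[(c)] (Pittie--Steinberg \cite{St75}.) If $L$ is a closed connected
subgroup containing $T$, then $R(L)$ is a free $R(G)$-module of finite rank.
\item[(d)] (K\"unneth theorem \cite{Hod,McL}.) If $Y,Y'$ are finite $G$-CW
complexes and $K_G^*(Y)$ is free over $R(G)$, then
$K_G^*(Y)\otimes_{R(G)}K_G^*(Y')\cong K_G^*(Y\times Y')$.
\end{enumerate}

Let $X_n$ be the union of the strata of complex dimension at most $n$. For a
closed subgroup $\Gamma\subset G$ put
\begin{equation}\label{eq:A}
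A_\Gamma=K_0^\Gamma(\Omega\bar G):=
\varinjlim_n\Hom_{R(\Gamma)}\bigl(K^0_\Gamma(X_n),R(\Gamma)\bigr).
\end{equation}
For $\Gamma=1$ this is ordinary $K$-homology, because the cells have even
dimension.

\begin{proposition}\label{prop:module}
The module $A_G$ is free of countably infinite rank over $R(G)$ and is a Hopf
algebra, and $A_\Gamma=R(\Gamma)\otimes_{R(G)}A_G$. Moreover
$K_\Gamma^1(\Omega\bar G)=0$, and
$K_\Gamma^0(\Omega\bar G)=\Hom_{R(G)}(A_G,R(\Gamma))$ as $R(\Gamma)$-algebras.
\end{proposition}

\begin{proof}
By (a) and the Thom isomorphism, $K_G^*(X_n,X_{n-1})$ is a finite sum of modules
$R(G_\lambda)$ in even degree. These are free by (c). By induction $K_G^*(X_n)$
is even and free of finite rank, and restriction to $X_{n-1}$ is a split
surjection. Hence $A_G$ is free of countably infinite rank. Taking $Y'=G/\Gamma$
in (d) gives $K_\Gamma^*(X_n)=R(\Gamma)\otimes_{R(G)}K_G^*(X_n)$. The restriction
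maps are onto, so the Milnor sequence and Lemma~\ref{lem:poly} give
$K_\Gamma^*(\Omega\bar G)=\varprojlim K^*_\Gamma(X_n)$. This proves the additive
statements.

Pointwise multiplication carries each $X_n\times X_m$ into some $X_k$, and
similarly for inversion. By (d), these maps and the diagonal make $A_G$ a Hopf
algebra whose coproduct is dual to the cup product.
\end{proof}

Let $t^\lambda\in A_T$ be restriction to the $T$-fixed point $\lambda$. These
elements are group-like, and $t^\lambda t^\mu=t^{\lambda+\mu}$. Let $W$ act on
$A_T=R(T)\otimes_{R(G)}A_G$ through the first factor. A $G$-bundle $E$ satisfies
$E|_{w\lambda}=w(E|_\lambda)$, so $w(t^\lambda)=t^{w\lambda}$. Since $A_G$ is
free, $A_G=A_T^W$.

The ring $R(T)$ is a unique factorization domain. The prime factors of
$1-e^\alpha$ are cyclotomic polynomials in $e^\mu$, where $\mu$ is a primitive
weight proportional to $\alpha$. So a prime $\p$ of height one contains
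$1-e^\alpha$ for at most one positive root $\alpha$. If there is such a root we
call it \emph{the root of $\p$}. Define a subring of $F[\Lambda]$ by
\[
D_\p=\begin{cases}
R(T)_\p[\Lambda][y_\alpha]&\text{if $\p$ has root $\alpha$,}\\
R(T)_\p[\Lambda]&\text{if $\p$ has no root.}
\end{cases}
\]

\begin{lemma}\label{lem:flat}
A flat $R(T)$-module $M$ is the intersection, inside $F\otimes M$, of its
localizations at the primes of height one.
\end{lemma}

\begin{proof}
Let $x$ lie in the intersection, and choose $a\ne0$ with $ax\in M$. By prime
avoidance there is an $a'$ coprime to $a$ with $a'x\in M$. Multiplication by $a'$
is injective on $R(T)/(a)$, hence on $M/aM$ by flatness. Since $a'(ax)\in aM$, we
get $ax\in aM$, and so $x\in M$.
\end{proof}

\begin{proposition}\label{prop:toplocal}
We have $F\otimes_{R(T)}A_T=F[\Lambda]$, and $(A_T)_\p=D_\p$ for every prime $\p$
of height one. Consequently $A_T=\bigcap_\p D_\p$.
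\end{proposition}

\begin{proof}
List $\Lambda$ as $\lambda_0,\lambda_1,\dots$ so that the dimensions of the cells
do not decrease, and let $Y_k=\calC_{\lambda_0}\cup\dots\cup\calC_{\lambda_k}$.
The restriction $K_T^0(Y_k)\to K_T^0(Y_{k-1})$ is onto, and its kernel is freely
generated by a Thom class $\xi_k$. By (b), $\xi_k$ restricts at $\lambda_k$ to a
unit times
\[
\prod_{\alpha>0}(1-e^\alpha)^{m_\alpha(\lambda_k)},
\]
and it vanishes at the earlier points. The duals $M_k$ of the modules
$K_T^0(Y_k)$ exhaust $A_T$, and evaluation on $\xi_k$ identifies $M_k/M_{k-1}$
with $R(T)$. Therefore $t^{\lambda_0},\dots,t^{\lambda_k}$ is a basis of
$F\otimes M_k$. This proves the first claim.

Next we show that $y_\alpha\in A_T$. The subgroup $\ker e^\alpha\subset T$
centralizes the root subgroup $SU(2)$ belonging to $\alpha$. The polynomial loops
in this $SU(2)$ form a path-connected space containing $0$ and $\alpha^\vee$. So
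the restrictions of any class to these two points agree in
$R(\ker e^\alpha)=R(T)/(1-e^\alpha)$. Thus $y_\alpha\in A_T$, and
$D_\p\subset(A_T)_\p$.

For the reverse inclusion, put $\lambda=\lambda_k$. If $\p$ has no root, let
$z_k=t^\lambda$. If $\p$ has root $\alpha$, let
\[
z_k=t^\lambda\left(\frac{t^{\epsilon_\alpha(\lambda)\alpha^\vee}-1}
{1-e^\alpha}\right)^{m_\alpha(\lambda)} .
\]
In both cases $z_k\in D_\p$, and $z_k\in F\otimes M_k$ by (b). Since $A_T/M_k$ is
free, $z_k\in(M_k)_\p$. The value of $z_k$ on $\xi_k$ is a unit of $R(T)_\p$.
Hence the $z_k$ form a basis of $(A_T)_\p$, and $(A_T)_\p=D_\p$. The last claim
follows from Lemma~\ref{lem:flat}.
\end{proof}

In particular $A_T$ and $A_G$ are commutative.

\section{The twisted Steinberg section and the group scheme $J$}\label{sec:J}

The goal of this section is Theorem~\ref{thm:smooth}, the smoothness of $J$. Let
$T_H$, $U$ and $U^-$ be the torus and the two maximal unipotent subgroups
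determined by the pinning of $H$. Let $Q_H\subset P_H$ be the root and weight
lattices and $W_H$ the Weyl group. Normalize the invariant form so that
$(\beta,\beta)=2$ for every root. We recall the standard facts about folding
(see \cite{St68,Jan}). They hold because our table contains no outer automorphism
of type $A_{2n}$.
\begin{itemize}
\item Distinct roots in a $\sigma$-orbit are orthogonal, so their root subgroups
commute. The root subgroups can be parametrized so that
$\sigma x_\beta(a)\sigma^{-1}=x_{\sigma\beta}(a)$.
\item The invariants of $\sigma$ on $P_H$ are $P$, and the coinvariants are
$P^\vee$. Each root $\alpha$ of $G$ is the sum of the members of a
$\sigma$-orbit $O(\alpha)$ of roots of $H$, and this is a bijection between
roots and orbits. Every member of $O(\alpha)$ has image $\alpha^\vee$ in
$P^\vee$. The $\beta_j$ map to the simple coroots, and
$(\varpi_i,\beta_j)=\delta_{ij}$.
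\item $W=W_H^\sigma$, and each $w\in W$ has a representative $\dot w\in H(\Z)$
which commutes with $\sigma$.
\end{itemize}

The fixed subgroup $T_H^\sigma$ is a split torus with character lattice
$P^\vee$. Let $Z_\Lambda\subset T_H^\sigma$ be the common kernel of the
characters in $\Lambda$. It is finite and flat over $\Z$, and it is central in
$H\rtimes\langle\sigma\rangle$. Put
\[
H'=H/Z_\Lambda,\qquad \check T=T_H^\sigma/Z_\Lambda=\Spec\Z[\Lambda],
\]
and define $J$ by \eqref{eq:J}. For $C=1$ this is the definition given in the
introduction.

Let $E_i$ be the Weyl module for $H$ over $\Z$ with highest weight $\varpi_i$.
Extend it to $H\rtimes\langle\sigma\rangle$ by letting $\sigma$ fix the highest
weight vector. The trace on $E_i$ is a function $\chi_i$ on $H\sigma$ which is
invariant under conjugation. The next proof is Steinberg's \cite{St65}, adapted
to $\sigma$.

\begin{lemma}\label{lem:chi}
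The functions $\chi_i(s(c))$ are polynomial generators of
$\calO(\Sigma)=\Z[c_1,\dots,c_r]$.
\end{lemma}

\begin{proof}
The $j$th factor of $s(c)$ sends a vector of weight $\mu$ to a sum of vectors of
weights $\mu+(k-(\mu,\beta_j))\beta_j$, with $k\ge0$. The $k$th component is
$c_j^k$ times an integer matrix. A contribution to the trace starts at a weight
$\mu$, passes to $\sigma\mu$, and returns to $\mu$ by adding multiples of
$\beta_r,\dots,\beta_1$ in turn. The images of the $\beta_j$ in $P^\vee$ are
linearly independent, so all these multiples vanish. Thus $\sigma\mu=\mu$, and
$k=(\mu,\beta_j)$ at the $j$th step. It follows that
\[
\chi_i(s(c))=\sum_\mu n_\mu\prod_jc_j^{(\mu,\beta_j)},\qquad n_\mu\in\Z,
\]
where $\mu$ runs over the dominant weights of $E_i$ which lie in $P$. The highest
weight contributes $c_i$. Any other $\mu=\sum_j(\mu,\beta_j)\varpi_j$ has smaller
height, so its term involves only those $c_j$ for which $\varpi_j$ has smaller
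height than $\varpi_i$. The substitution is therefore unitriangular.
\end{proof}

Let $\kappa=s_{\beta_1}\cdots s_{\beta_r}\in W_H$, and define its representative
$\dot\kappa$ by $s(0)=\dot\kappa\sigma$.

\begin{lemma}\label{lem:lattice}
The map $1-\kappa\sigma$ is injective on $P_H$, with image $Q_H+(1-\sigma)P_H$.
\end{lemma}

\begin{proof}
We have $(1-\kappa\sigma)\mu=(1-\sigma)\mu+(1-\kappa)\sigma\mu$, and the last
term lies in $\sum\Z\beta_j$. So the image is contained in the stated lattice.
Also
\[
(1-\kappa\sigma)\varpi_i=s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i
\in\beta_i+\sum_{j<i}\Z\beta_j .
\]
Hence the image contains every $\beta_i$. By the first formula it contains
$(1-\sigma)P_H$, and so it contains every simple root. The image has full rank,
so the map is injective.
\end{proof}

\begin{proposition}[He--Lusztig]\label{prop:HL}
For every commutative ring $k$, the map $(u,c)\mapsto u\,s(c)\,u^{-1}$ is a
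bijection
\[
U(k)\times\Sigma(k)\longrightarrow U(k)\,\dot\kappa\,U(k)\,\sigma .
\]
The same holds in the adjoint group $H_\ad$.
\end{proposition}

\begin{proof}
By \cite[2.7(f)]{HL}, $s$ parametrizes
$(U\cap\dot\kappa U^-\dot\kappa^{-1})\dot\kappa\sigma$. With this set in place of
$\Sigma$, \cite[Theorem 3.6(ii)]{HL} asserts the bijection, for any root datum,
under two hypotheses. The $\sigma$-conjugacy class of $\kappa$ must meet no proper
$\sigma$-stable standard parabolic subgroup of $W_H$, and $\kappa$ must have
minimal length in that class. The first holds because $\kappa\sigma$ has no
non-zero fixed vector, by Lemma~\ref{lem:lattice}. It implies that a reduced word
for any member of the class involves every $\sigma$-orbit of simple reflections.
Such a word has length at least $r$, which gives the second.
\end{proof}

\begin{theorem}\label{thm:smooth}
The morphism $J\to\Sigma$ is flat, with fibres of dimension $r$. It is smooth if
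$C=1$.
\end{theorem}

\begin{proof}
Suppose first that $C=1$. We claim that the conjugation map
$H'\times\Sigma\to H\sigma$ is smooth. Both schemes are smooth over $\Z$ and the
map is $H'$-equivariant. So it suffices to show that the differential at $(1,c)$
is onto, for $c\in\Sigma(k)$ and $k$ an algebraically closed field. Put $s=s(c)$.
Identify the tangent space of $H\sigma$ at $s$ with $\fh=\Lie H_k$ by right
translation, and let $I\subset\fh$ be the image of the differential.

Applying Proposition~\ref{prop:HL} to $k[\varepsilon]/(\varepsilon^2)$ and to $k$
shows that $I\supset\Lie U$. The torus $T'=T_H/Z_\Lambda$ has character lattice
$Q_H+(1-\sigma)P_H$. So, by Lemma~\ref{lem:lattice},
\[
\nu:T'\to T_H,\qquad \nu(h)=h\cdot(\kappa\sigma)(h)^{-1},
\]
is an isomorphism. Since $s\in U\dot\kappa\sigma$, we have
$hsh^{-1}s^{-1}\in\nu(h)U$ for $h\in T'$. Hence $I$ contains
$\mathfrak b=\Lie(T_HU)$. Conjugation by $H$ shows that $I$ also contains
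$(1-\Ad s)\fh$.

Because $H$ is simply laced, the integral Lie algebras of $H$ and $H_\ad$ are dual
lattices for the normalized invariant form. Indeed their Cartan parts are $Q_H$
and $P_H$, and opposite root vectors pair to $\pm1$. Thus
$\fh^*\cong\Lie(H_\ad)_k$, equivariantly for $H\rtimes\langle\sigma\rangle$, and
the annihilator of $\mathfrak b$ is $\Lie U$. An element $\eta$ of the annihilator
of $I$ therefore lies in $\Lie U$ and is fixed by $\Ad s$. It defines a point of
$U(k[\varepsilon]/(\varepsilon^2))$ which commutes with $s$ in
$H_\ad\rtimes\langle\sigma\rangle$. The injectivity in
Proposition~\ref{prop:HL}, for $H_\ad$, forces $\eta=0$. So $I=\fh$, and the claim
holds.

If $g\,s(c)\,g^{-1}=s(c')$ over any ring, then $c=c'$ by Lemma~\ref{lem:chi}. So
$J\to\Sigma$ is the base change of the conjugation map along
$s:\Sigma\to H\sigma$. It is therefore smooth of relative dimension $r$.

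For general $C$, the scheme $J$ is the pullback of the one just considered along
the finite flat morphism $H/Z_\Lambda\to H/Z_{Q^\vee}$.
\end{proof}

\section{Description of $J$ in codimension one}\label{sec:local}

We now show that $J$ gives rise to the same rings $D_\p$ as the loop group. We
first replace $s$ by a triangular element. Put
\[
b=\phi_1\begin{pmatrix}e^{\varpi_1}&0\\-1&e^{-\varpi_1}\end{pmatrix}\cdots
\phi_r\begin{pmatrix}e^{\varpi_r}&0\\-1&e^{-\varpi_r}\end{pmatrix}\sigma
\ \in\ H(R(T))\,\sigma .
\]
Then $b\in U^-\tau\sigma$, where $\tau=\prod_i\beta_i^\vee(e^{\varpi_i})$ satisfies
\begin{equation}\label{eq:tau}
\mu(\tau)=e^\mu\qquad\text{for all }\mu\in P .
\end{equation}
We have
$\left(\begin{smallmatrix}z&0\\-1&z^{-1}\end{smallmatrix}\right)=
\left(\begin{smallmatrix}1&-z\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&-z^{-1}\\0&1\end{smallmatrix}\right)$,
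and the word defining $\kappa$ is reduced. So $b\in U\dot\kappa U\sigma$ over
$R(T)$ (see \cite[2.7(i)]{HL}). By Proposition~\ref{prop:HL} there are unique
$u_b\in U(R(T))$ and $c_b\in\Sigma(R(T))$ with $b=u_b\,s(c_b)\,u_b^{-1}$.

\begin{lemma}\label{lem:base}
Evaluation at $c_b$ is an isomorphism from $\calO(\Sigma)$ onto
$R(G)\subset R(T)$.
\end{lemma}

\begin{proof}
For $u\in U^-$ the operator $u-1$ lowers the height of weights, while $\sigma$
preserves it. Hence
\[
\chi_i(s(c_b))=\chi_i(b)=\chi_i(\tau\sigma)
=\sum_{\mu\in P}\tr\bigl(\sigma\mid(E_i)_\mu\bigr)e^\mu .
\]
This is $W$-invariant, because the $\dot w$ commute with $\sigma$. Its unique
maximal term is $e^{\varpi_i}$. Any such family freely generates the ring
$R(T)^W$ \cite[VI, \S3.4]{Bou}. Now apply Lemma~\ref{lem:chi}.
\end{proof}

From now on we identify $\Sigma$ with $\Spec R(G)$ in this way. Let $J_T$ be the
base change of $J$ to $R(T)$. Conjugation by $u_b$ identifies $J_T$ with the
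centralizer of $b$ in $H'_{R(T)}$.

Let $\theta$ be conjugation by $\tau\sigma$. For a positive root $\alpha$ of $G$,
let $U_\alpha$ be the product of the root subgroups of $H$ for the roots $-\gamma$
with $\gamma\in O(\alpha)$. It is a vector group of rank $m=|O(\alpha)|$. The
automorphism $\theta$ permutes its coordinate lines cyclically, and
$\theta^m=e^{-\alpha}$ on it by \eqref{eq:tau}. Fix $\beta\in O(\alpha)$. For any
$R(T)$-algebra $V$ we obtain
\begin{equation}\label{eq:cyclic}
U_\alpha(V)\cong V[\theta]/(\theta^m-e^{-\alpha}),\qquad x_{-\beta}(a)\mapsto a .
\end{equation}

\begin{lemma}\label{lem:normal}
Let $V=R(T)_\p$, with $\p$ of height one. If $\p$ has root $\alpha$, then $b$ is
conjugate under $U^-(V)$ to $x_{-\beta}(a)\tau\sigma$ for some $a\in V$. If $\p$
has no root, then $b$ is conjugate under $U^-(V)$ to $\tau\sigma$. The latter also
holds for $V=F$.
\end{lemma}

\begin{proof}
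Filter $U^-$ by the subgroups $U^-_n$ generated by the root subgroups for the
negatives of the roots of height at least $n$. The quotient $U_n^-/U_{n+1}^-$ is
central in $U^-/U^-_{n+1}$ and is a direct sum of groups $U_{\alpha'}$. Conjugating
$u\tau\sigma$ by $g\in U_n^-$ replaces $u$ by $gu\theta(g)^{-1}$. Modulo
$U^-_{n+1}$ this multiplies $u$ by $(1-\theta)g$. By \eqref{eq:cyclic}, the map
$1-\theta$ is bijective on $U_{\alpha'}(V)$ when $1-e^{\alpha'}$ is a unit. For the
root $\alpha$ of $\p$, every class in its cokernel is represented by some
$x_{-\beta}(a)$. The lemma follows by induction on $n$.
\end{proof}

The field $F$ has characteristic zero, and $\theta$ is a semisimple automorphism
of $H_F$. The fixed group of a semisimple automorphism of a simply connected
semisimple group is connected \cite[Theorem 8.1]{St68}. Here its Lie algebra is
$\Lie T_H^\sigma$, because $e^\alpha\ne1$ for all roots. So the centralizer of
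$\tau\sigma$ is $T_H^\sigma$ in $H_F$, and it is $\check T$ in $H'_F$.

By Lemma~\ref{lem:normal}, the generic fibre of $J_T$ therefore lies in
$\check TU^-$ and projects isomorphically onto $\check T_F$. Conjugation by $U^-$
does not affect this projection. Since $J_T$ is flat, we obtain an embedding
\[
\calO(J_T)\subset F\otimes_{R(T)}\calO(J_T)=F[\Lambda],
\]
where the equality is one of Hopf algebras.

\begin{proposition}\label{prop:alglocal}
For every prime $\p$ of height one, $\calO(J_T)_\p=D_\p$. Consequently
$\calO(J_T)=\bigcap_\p D_\p$.
\end{proposition}

\begin{proof}
Let $V=R(T)_\p$ and suppose that $\p$ has root $\alpha$. We may replace $b$ by
$b'=x_{-\beta}(a)\tau\sigma$. Let $J'$ be the centralizer of $b'$ over $V$. Over
$F$, the element $b'$ is conjugate to $\tau\sigma$ under $U_\alpha(F)$. So the
generic fibre of $J'$ lies in the closed subgroup scheme $\check TU_\alpha$. Since
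$J'$ is flat over $V$, all of $J'$ lies there.

A point $h$ of $\check T$ fixes $\tau\sigma$ and acts on $U_\alpha$ by the scalar
$t^{-\alpha^\vee}(h)$. Write $u\in U_\alpha$ as $\sum_{j=0}^{m-1}u_j\theta^j$, using
\eqref{eq:cyclic}. Then $uh$ centralizes $b'$ exactly when
\[
(1-\theta)u=\bigl(1-t^{-\alpha^\vee}(h)\bigr)a .
\]
The coefficients of $\theta,\dots,\theta^{m-1}$ say that all the $u_j$ are equal.
The constant coefficient then gives
\[
\calO(J')=V[\Lambda][u_0]\big/
\bigl((1-e^{-\alpha})u_0-a(1-t^{-\alpha^\vee})\bigr).
\]
If $a$ were not a unit, the closed fibre would be $\check T\times\mathbb A^1$. This
has dimension $r+1$, contrary to Theorem~\ref{thm:smooth}. So $a$ is a unit. In
$F[\Lambda]$ we have $u_0=-ae^\alpha t^{-\alpha^\vee}y_\alpha$, and hence
$\calO(J')=D_\p$.

If $\p$ has no root, take $b'=\tau\sigma$. Then $J'$ contains $\check T_V$, and it
is contained in $\check T_V$ by flatness. So again $\calO(J')=D_\p$. The last claim
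follows from Lemma~\ref{lem:flat}.
\end{proof}

\begin{lemma}\label{lem:W}
The subring $\calO(J)$ of $F[\Lambda]$ consists of $W$-invariant elements.
\end{lemma}

\begin{proof}
By construction there is a $g\in H(F)$ with $s(c_b)=g\,\tau\sigma\,g^{-1}$ such that
the image $\sum a_\lambda t^\lambda$ of any $f\in\calO(J)$ is the function
$h\mapsto f(ghg^{-1},c_b)$ on $\check T_F$. Let $w\in W$, and write ${}^wx$ for the
result of applying the field automorphism $w$ to an $F$-point $x$.

By \eqref{eq:tau}, the elements ${}^w\tau$ and $\dot w^{-1}\tau\dot w$ agree on all
characters in $P$. Now $\sigma$ permutes the coordinates of $T_H$, and the
$\varpi_i$ are the products of the coordinates over the orbits. So the ratio of
these two elements has the form $z\sigma(z)^{-1}$ with $z\in T_H(F)$. Thus
$z\dot w^{-1}$ conjugates $\tau\sigma$ to ${}^w\tau\,\sigma$.

By Lemma~\ref{lem:base} we have ${}^wc_b=c_b$. Hence $g^{-1}\,{}^wg\,z\dot w^{-1}$
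centralizes $\tau\sigma$, and so lies in $T_H^\sigma$. It follows that
\[
{}^wg\,h\,({}^wg)^{-1}=g\,(\dot wh\dot w^{-1})\,g^{-1}\qquad(h\in\check T).
\]
Apply $f$, which is defined over $\Z$. The left side gives
$\sum w(a_\lambda)t^\lambda$ and the right side gives
$\sum a_\lambda t^{w^{-1}\lambda}$. So $w(a_\lambda)=a_{w\lambda}$, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:smooth} and the case $C=1$ of
the next result.

\begin{theorem}\label{thm:general}
Let $\bar G=G/C$ be a non-trivial compact connected semisimple Lie group with
universal cover $G$, and define $J$ using $H'=H/Z_\Lambda$. Then
$K_0^G(\Omega\bar G)\cong\calO(J)$ as Hopf algebras over $R(G)$, and $J$ is
commutative. For every closed subgroup $\Gamma\subset G$,
\[
K_\Gamma^q(\Omega\bar G)\cong
\begin{cases}
\Hom_{R(G)}\bigl(\calO(J),R(\Gamma)\bigr)\cong\prod_{n=0}^\infty R(\Gamma)
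&\text{for $q$ even,}\\
0&\text{for $q$ odd.}
\end{cases}
\]
The cup product corresponds to convolution of functionals.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:toplocal} and~\ref{prop:alglocal}, $\calO(J_T)=A_T$
inside $F[\Lambda]$. By Lemma~\ref{lem:W}, $\calO(J)\subset A_T^W=A_G$. This
inclusion becomes an equality after tensoring with $R(T)$, which is a non-zero free
$R(G)$-module. So $\calO(J)=A_G$.

The two Hopf structures agree after tensoring with $F$, where both are that of the
group algebra. They therefore agree over $R(G)$, since $A_G$ is free. The coproduct
is cocommutative, so $J$ is commutative. The remaining statements are
Proposition~\ref{prop:module}.
\end{proof}

\begin{corollary}
$K_G^*(\Omega\bar G)=K_T^*(\Omega\bar G)^W$.
\end{corollary}

\begin{proof}
The group $W$ acts on $\Hom_{R(G)}(\calO(J),R(T))$ through $R(T)$.
\end{proof}

\begin{remark}
The theorem also determines $K^*_{\bar G}(\Omega\bar G)$. Since $C$ acts trivially
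on the loop group, $K_G^*(\Omega\bar G)$ is graded by the characters of $C$, and
$K_{\bar G}^*(\Omega\bar G)$ is the part belonging to the trivial character.
Restriction to the points of $\Lambda$ is injective and respects the grading. So
this part consists of the functionals whose $R(T)$-linear extensions send every
$t^\lambda$ into $R(T/C)$.
\end{remark}

\begin{remark}
Let $G=SU(2)$ and $C=1$. Then $R(G)=\Z[c]$, where $c$ is the standard
representation, and $H'=PGL_2$. The matrices commuting with $s(c)$ are the
$x+y\,s(c)$, of determinant $x^2+cxy+y^2$. So $K_0^G(\Omega G)$ is the degree zero
part of
\[
R(G)\bigl[x,y,(x^2+cxy+y^2)^{-1}\bigr],\qquad \deg x=\deg y=1,
\]
and the ring studied in \cite{HJS1,HJS2} is its dual.
\end{remark}

We finish this section by finding the primitive classes in $K_G^0(\Omega G)$.
These are the $R(G)$-linear derivations $A_G\to R(G)$ at the counit, so they form
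$\Lie J$. For $f=\sum m_\mu e^\mu$ and $\lambda\in Q^\vee$, put
$\partial_\lambda f=\sum m_\mu\langle\mu,\lambda\rangle e^\mu$.

\begin{proposition}\label{prop:Lie}
Let $C=1$. For each $f\in R(G)$ there is a primitive class $\delta_f$ with
$\delta_f(t^\lambda)=\partial_\lambda f$. If $f_1,\dots,f_r$ are the fundamental
characters, then the $\delta_{f_i}$ form an $R(G)$-basis of $\Lie J$.
\end{proposition}

\begin{proof}
A derivation $\delta$ is determined by the $W$-equivariant homomorphism
$\eta:Q^\vee\to R(T)$ given by $\eta(\lambda)=\delta(t^\lambda)$. Conversely, any
such $\eta$ defines an equivariant derivation $F[\Lambda]\to F$. It sends $y_\alpha$
to $\eta(\alpha^\vee)/(1-e^\alpha)$, which lies in $R(T)$ because $s_\alpha$ negates
$\eta(\alpha^\vee)$. So it maps each $D_\p$ into $R(T)_\p$, hence $A_T$ into $R(T)$,
and hence $A_G$ into $R(G)$. Thus $\Lie J=\Hom_W(Q^\vee,R(T))$, and $\delta_f$
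exists.

The rest is Solomon's argument on invariant differential forms; compare \cite{BZ}.
For equivariant $\eta_1,\dots,\eta_r$, the determinant of their values on the simple
coroots is anti-invariant. It therefore lies in $\Delta\cdot R(G)$, where $\Delta$
is the Weyl denominator \cite[VI, \S3.3]{Bou}. For
$\eta_i(\lambda)=\partial_\lambda f_i$ the determinant has unique maximal term
$e^{\varpi_1+\dots+\varpi_r}$, so it equals $\Delta$. By Cramer's rule these
$\eta_i$ form a basis.
\end{proof}

\section{The Pontryagin ring modulo $p$}\label{sec:modp}

In this section $G$ is simple, $C=1$, and $d=d_G$. Put
$A=K_0(\Omega G)=\Z\otimes_{R(G)}A_G$ and $J_0=\Spec A$. By
Theorem~\ref{thm:main}, $J_0$ is a smooth commutative group scheme over $\Z$. By
smoothness, its Lie algebra is $\fj=\Z\otimes_{R(G)}\Lie J\cong\Z^r$. We shall
compute the points of $J_0$ over unramified extensions of $\Z_p$, and then read off
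the components of its reduction.

\begin{lemma}\label{lem:c1}
The first Chern class $c_1:K^0(\Omega G)\to H^2(\Omega G;\Z)=\Z$ maps $\fj$ onto
$d\Z$.
\end{lemma}

\begin{proof}
The only Bruhat cell of real dimension two is $\calC_{-\alpha_0^\vee}$. Its closure
is a sphere through $0$ and $-\alpha_0^\vee$. The element
$t^{-\alpha_0^\vee}y_{\alpha_0}$ of $A_T$ factors through restriction to this
sphere, kills the class $1$, and takes a unit value on the Thom class. So its image
in $A$ is the functional $c_1$, for a suitable generator of $H^2$. For
$f=\sum m_\mu e^\mu$ we have
\[
\delta_f\bigl(t^{-\alpha_0^\vee}y_{\alpha_0}\bigr)
=\frac{\partial_{\alpha_0^\vee}f}{1-e^{\alpha_0}} .
\]
Restrict this function to the circle $\alpha_0^\vee$ and take the limit at the
identity. The result is
$c_1(\delta_f)=-\frac12\sum m_\mu\langle\mu,\alpha_0^\vee\rangle^2$. Now apply
Proposition~\ref{prop:Lie}.
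\end{proof}

Let $q$ be a power of $p$. Let $\Z_q$ be the ring of Witt vectors of $\FF_q$, with
fraction field $\Q_q$ and Frobenius $\varphi$. Consider the rings
\[
\calK=\Hom(A,\Z_q)\ \subset\ \calK'=\Hom(A,\Q_q).
\]
They are the inverse limits of the $K$-theory rings of the skeleta, tensored with
$\Z_q$ and $\Q_q$ respectively. Let $\calF^m\subset\calK'$ consist of the classes
which vanish on the $(2m-2)$-skeleton. This filtration is complete and
multiplicative, with $\calF^m/\calF^{m+1}=H^{2m}(\Omega G;\Q_q)$. The image of
$\calK\cap\calF^m$ in this quotient is $H^{2m}(\Omega G;\Z_q)$.

Let $\Psi=\psi^p\otimes\varphi$, where $\psi^p$ is the Adams operation. It is a ring
endomorphism, it preserves primitive classes, and it acts on $\calF^m/\calF^{m+1}$ as
$p^m\varphi$. For $g\in\calK$ it satisfies $\Psi g\equiv g^p$ modulo $p\calK$. Define
a homomorphism $\ell:1+\calF^1\to\calF^1$ by
\[
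\ell(g)=\Bigl(1-\frac\Psi p\Bigr)\log g=\frac1p\log\frac{g^p}{\Psi g}.
\]
This logarithm is well known in $p$-adic $K$-theory (see \cite{Rez}). The next
statement is a form of Dwork's integrality lemma.

\begin{lemma}\label{lem:Dwork}
An element $g\in1+\calF^1$ lies in $\calK$ if and only if $c_1(g)\in\Z_q$ and
$\ell(g)\in\calK$.
\end{lemma}

\begin{proof}
If $g\in\calK$, then $g^p/\Psi g=1+pz$ with $z\in\calK\cap\calF^1$. So
$\ell(g)=\sum_{n\ge1}(-p)^{n-1}z^n/n$ lies in $\calK$.

For the converse we show by induction on $m$ that $g$ is congruent modulo $\calF^m$
to some $g_0\in\calK$. The case $m=2$ is the hypothesis on $c_1$. Given $g_0$ for
some $m\ge2$, write $g/g_0=1+\gamma$ with $\gamma\in\calF^m$. Then
$\ell(1+\gamma)=\ell(g)-\ell(g_0)$ lies in $\calK\cap\calF^m$, and it is congruent to
$(1-p^{m-1}\varphi)\gamma$ modulo $\calF^{m+1}$. The operator $1-p^{m-1}\varphi$ is an
automorphism of the lattice $H^{2m}(\Omega G;\Z_q)$. So
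$\gamma\in\calK+\calF^{m+1}$, which completes the induction.
\end{proof}

\begin{proposition}\label{prop:points}
There is an isomorphism of groups
\[
J_0(\Z_q)\cong(\Z_p+d\,\Z_q)\times\Z_q^{\,r-1}
\]
whose first component is $c_1$. It commutes with $\varphi$ and with extension of
$\FF_q$.
\end{proposition}

\begin{proof}
The group $J_0(\Z_q)$ consists of the group-like elements of $\calK$. The logarithm
is a bijection from the group-like elements of $\calK'$ to its primitive elements
$\fj\otimes\Q_q$. The primitive elements of $\calK$ form $\fj\otimes\Z_q$. So
$(c_1,\ell)$ is a homomorphism
\[
J_0(\Z_q)\longrightarrow
\{(a,\xi)\in\Z_q\times(\fj\otimes\Z_q)\mid a-\varphi(a)=c_1(\xi)\}.
\]
We claim that it is bijective.

The operator $1-\Psi/p$ is injective on $\calF^2$, since it is so on each graded
piece. It is therefore bijective on the finite-dimensional $\Q_p$-vector space of
primitive elements of $\calF^2$. Given $(a,\xi)$, choose a primitive
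$\eta_0\in\calK'$ with $c_1(\eta_0)=a$. Then $\xi-(1-\Psi/p)\eta_0$ is a primitive
element of $\calF^2$. So there is exactly one primitive $\eta$ with $c_1(\eta)=a$ and
$(1-\Psi/p)\eta=\xi$. By Lemma~\ref{lem:Dwork}, $\exp\eta$ lies in $\calK$. This
proves the claim.

By Lemma~\ref{lem:c1}, $\fj$ has a basis on which $c_1$ takes the values
$d,0,\dots,0$. The last $r-1$ coordinates of $\xi$ are then unconstrained. The first
is determined by $a$, and it is integral exactly when $\varphi(a)\equiv a$ modulo
$d$. This congruence means that $a\in\Z_p+d\,\Z_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
Let $E$ be the identity component of the smooth group $J_0\otimes\FF_p$, and let $\pi$
be its group of geometric components. Choose $q$ so that every component is defined
over $\FF_q$. By Lang's theorem and Hensel's lemma, $J_0(\Z_q)\to\pi$ is onto. Call its
kernel $N_q$.

We claim that $N_q$ is the group of universal norms, that is, the intersection over $n$
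of the images of the norm maps $J_0(\Z_{q^n})\to J_0(\Z_q)$. The norm acts on $\pi$ as
multiplication by $n$, so every universal norm lies in $N_q$. Conversely, by smoothness
$N_q$ has a complete filtration whose quotients are $E(\FF_q)$ and copies of
$\fj\otimes\FF_q$. By Lang's theorem, norm maps are onto for connected commutative
algebraic groups over finite fields. So $N_{q^n}\to N_q$ is onto, which proves the
claim.

The trace $\Z_{q^n}\to\Z_q$ is onto. So, in the coordinates of
Proposition~\ref{prop:points}, the image of the $n$th norm map is
$(n\Z_p+d\,\Z_q)\times\Z_q^{r-1}$. Hence $N_q=d\,\Z_q\times\Z_q^{r-1}$, and $c_1$
induces an isomorphism
\begin{equation}\label{eq:pi}
\pi\cong\Z_p/d\,\Z_p=\Z/p^v .
\end{equation}
Frobenius acts trivially on the right side. So every component is defined over
$\FF_p$, and by Lang's theorem it is isomorphic to $E$.

Finally, for every $q$ the group $J_0(\FF_q)$ is a finite quotient of a $\Z_p$-module,
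so it is a $p$-group. Thus $E$ contains no non-trivial torus, and is unipotent. A smooth
connected unipotent group of dimension $r$ over a perfect field is isomorphic to
$\mathbb A^r$ as a variety. So $J_0\otimes\FF_p$ is a disjoint union of $p^v$ copies of
$\mathbb A^r_{\FF_p}$.
\end{proof}

\begin{remark}
Suppose that $G$ is simply laced. Then $H'=H_\ad$, and $J_0$ is the centralizer of the
regular unipotent element $u$ obtained from $b$ by setting every $e^\mu$ equal to $1$.
The element $b$ centralizes itself, and the resulting homomorphism $A_T\to R(T)$ sends
$t^{\alpha^\vee}$ to $e^\alpha$. It sends $t^{-\alpha_0^\vee}y_{\alpha_0}$ to
$-e^{-\alpha_0}$, so $c_1(u)=-1$. By \eqref{eq:pi}, in characteristic $p$ the component
group of the centralizer is cyclic of order $p^v$ and is generated by $u$. These
component groups have long been known from explicit computations, beginning with
Springer \cite{Spr} and Lou \cite{Lou}. The argument above explains why their orders
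are given by the Dynkin index.
\end{remark}

\end{document}
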